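\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{keylemma}{Key Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Uniqueness of the limit with degenerate zeros]{On the uniqueness of the limit for a semilinear heat equation on $\mathbb R^N$ with degenerate zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bounded nonnegative solutions of $u_t=\Delta u+f(u)$ on $\RR^N$, $N\ge2$, with compactly supported initial data. The only assumptions on the nonlinearity are $f\in C^2$ and $f(0)=0$. Every limit profile is shown to be a constant or a radially decreasing steady state, and if none is constant, they all have the same centre. As a consequence, $u$ converges to a single steady state as soon as its maximum converges. This always happens unless the heights of the ground states based at degenerate zeros of $f$ fill an interval. We also prove quasiconvergence for asymptotically autonomous equations with square integrable forcing, and show that the exponent $2$ is optimal.
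\end{abstract}

\maketitle

\section{Introduction and main results}

Let $N\ge2$. This paper deals with the large time behaviour of nonnegative bounded solutions of
\begin{equation}\label{eq}
\begin{gathered}
u_t=\Delta u+f(u),\quad (x,t)\in\RR^N\times(0,\infty),\\
u(x,0)=u_0(x).
\end{gathered}
\end{equation}
We write $\omega(u)$ for the set of locally uniform limits of $u(\cdot,t_n)$ along sequences $t_n\to\infty$. The solution is \emph{quasiconvergent} if $\omega(u)$ consists of solutions of
\begin{equation}\label{stat}
\Delta\varphi+f(\varphi)=0\quad\text{in }\RR^N,
\end{equation}
and \emph{convergent} if $\omega(u)$ is a single such solution. A \emph{ground state} is a nonnegative solution of \eqref{stat} which is radially symmetric and strictly decreasing about some point, its \emph{centre}. Its maximum is its \emph{height}, and its limit $\varphi(\infty)$ is a zero of $f$.

Convergence was proved for power-like nonlinearities by Feireisl and Petzeltov\'a \cite{fp} and by Cort\'azar, del Pino and Elgueta \cite{cdpe}. There the ground state is unique up to translations, and the difficulty is to show that its centre does not drift. Busca, Jendoubi and Pol\'a\v cik \cite{bjp} treated uniformly decaying solutions for general $f$ with $f'(0)<0$. F\"oldes and Pol\'a\v cik \cite{fop} added an exponentially decaying forcing term, and Cort\'azar, Garc\'{\i}a-Huidobro and Herreros \cite{cgh} allowed algebraic decay of the forcing when the ground states are nondegenerate. Recently Restrepo \cite{res} removed the compact support assumption for a class of power nonlinearities. All these works need $f'(0)<0$. This condition makes the ground states decay exponentially, and it separates the translation modes from the essential spectrum.

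In one dimension no such condition is needed: Du and Matano \cite{dm} proved convergence for compactly supported data and every locally Lipschitz $f$ with $f(0)=0$; see also \cite{mp}. Their proof counts zeros, a tool which in higher dimensions is restricted to radial solutions \cite{pol}. For nonradial solutions the closest result to ours is that of Du and Pol\'a\v cik \cite{dp}, who obtain convergence for $f\in C^{1,\alpha}$ under a nondegeneracy condition on a certain set of zeros of $f$. Some restriction on the data is necessary, since for $N\ge3$ even a positive uniformly decaying solution may fail to be quasiconvergent \cite{py}.

We impose no condition on the zeros of $f$. They may be degenerate, accumulate, or fill intervals. Our hypotheses are
\begin{enumerate}
\item[(f)] $f\in C^2([0,\infty))$ and $f(0)=0$;
\item[(u)] $u_0\in L^\infty(\RR^N)$ is nonnegative and has compact support.
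\end{enumerate}

\begin{maintheorem}
Assume {\rm(f)} and {\rm(u)}, and let the solution $u$ of \eqref{eq} be bounded.
\begin{enumerate}
\item[(i)] Each element of $\omega(u)$ is a constant zero of $f$ or a ground state.
\item[(ii)] If $\omega(u)$ contains no constant, all its elements have the same centre.
\item[(iii)] $u$ is convergent if and only if $\max_xu(x,t)$ has a limit as $t\to\infty$.
\item[(iv)] If $u$ is not convergent, then $\omega(u)$ contains ground states $\varphi$ with $f'(\varphi(\infty))=0$ whose heights fill an interval. In particular, if \eqref{stat} has no such family of ground states, every bounded solution with data as in {\rm(u)} is convergent.
\end{enumerate}
\end{maintheorem}

Thus translations alone never prevent convergence, however slowly the ground state decays. We do not decide whether the maximum can actually oscillate along a family as in (iv). For solutions that do not spread, the next result restricts the ground states that have to be considered.

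\begin{proposition}\label{decay}
In the situation of the Main Theorem let $N\ge3$. Either
$\liminf_{t\to\infty}\min_{|x|\le\sigma t}u>0$ for some $\sigma>0$, or $u(x,t)\le C|x|^{1-N/2}$ for all $(x,t)$ and $\nabla\varphi\in L^2(\RR^N)$ for all $\varphi\in\omega(u)$.
\end{proposition}

For example, let $f(u)=u^p-u^q$ with $N\ge3$, $q>p>\frac{N+2}{N-2}$ and $p\ge2$. A ground state which is $O(|x|^{1-N/2})$ is then $O(|x|^{2-N})$, and there is only one of these up to translations \cite{kmpt}. Hence every solution with data as in (u) converges to $0$, to $1$, or to one fixed translate of this ground state.

Our proof of quasiconvergence uses neither symmetry nor compact support. It applies to the asymptotically autonomous equations of \cite{fop,cgh}, without uniform decay and without a sign condition on $f'(0)$.

\begin{theorem}\label{forced}
Let $g(x,s)$ be measurable in $x$ and uniformly Lipschitz in $s$, with $g(x,0)=0$, and let $h\in L^2(\RR^N\times(0,\infty))$. Let $u\in C([0,\infty),H^1(\RR^N))$ be a nonnegative bounded solution of
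$$u_t=\Delta u+g(x,u)+h(x,t),$$
and put $\underline u(x,t)=\inf_{s\ge t}u(x,s)$. Then $(u-\underline u)_t\in L^2(\RR^N\times(0,\infty))$, and every limit point of $u(\cdot,t)$ in $L^2_{loc}$ solves $\Delta\varphi+g(x,\varphi)=0$.
\end{theorem}

\begin{remark}
The exponent $2$ cannot be increased. Take $N=6$, $g=u^2$, and the radial steady states $w_\lambda=\lambda^{-2}(1+|x|^2/24\lambda^2)^{-2}$. Consider the following cycle. Go from $0$ to $w_\lambda$ along $\chi(t/\lambda^2)w_\lambda$, where $\chi$ increases from $0$ to $1$; the forcing required has $L^q$ norm $C\lambda^{8/q-4}$. Decrease $\lambda$ slowly to $1$, and pass to $(1-\eps)w_1$ in unit time. The unforced solution now decreases to $0$, because no $w_\lambda$ lies strictly below $w_1$. Once it is small, bring it to $0$ in unit time. We can arrange that the forcing in the $n$th cycle has norm at most $2^{-n}$ in $L^{2+1/n}\cap L^\infty$, so that $h\in L^q$ for all $q>2$. But $\omega(u)$ contains a radial function $\varphi\le w_1$ with $\varphi(0)=1/2$, which is not a steady state.
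\end{remark}

The proofs rest on two ideas. The first is to compare the energy of $u$ with that of its minimum over future times. The difference stays bounded even when the energy itself tends to $-\infty$. This uses only the classical identity $E(a\wedge b)+E(a\vee b)=E(a)+E(b)$; a related use of unions and intersections occurs in the nested sweepouts of \cite{cl}.

The second idea replaces the spectral gap. Near a degenerate zero the solution varies on a long scale, so its bounded asymmetry is a small perturbation. We show that the Steiner point of a level set, as a function of the radius and of time, satisfies a one-dimensional maximum principle up to an arbitrarily small error which does not accumulate. A planar argument like the one behind Matano's lap number \cite{mat} then prevents the centre from oscillating.

Section 2 contains the energy estimates and derives the Main Theorem from a key lemma. That lemma is established in Section 3. The appendix contains a gradient estimate and the proof of Proposition \ref{decay}.

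\section{Proof of the Main Theorem}

Except in Lemma \ref{runmin} and in the proof of Theorem \ref{forced}, $u$ is the solution in the Main Theorem. We assume that $u_0\not\equiv0$ is supported in $B_R$, $R\ge1$, and set
$$M=\sup u,\qquad F(s)=\int_0^sf,\qquad \beta=\lim_{r\to\infty}\ \sup_{|x|\ge r,\ t>0}u(x,t).$$

\begin{keylemma}
Assume that $f'(\beta)=0$.
\begin{enumerate}
\item[(a)] Every nonconstant element of $\omega(u)$ is a ground state.
\item[(b)] If $\omega(u)$ contains no constant, these ground states have a common centre.
\end{enumerate}
\end{keylemma}

For $t\ge1$, $u(\cdot,t)$ is bounded in $C^3$ and $u_t$ is uniformly continuous. On bounded time intervals $u$ has Gaussian decay. We also use the standard reflection property \cite{jones,rossi}: if $|e|=1$, $\lambda\ge R$ and $x^\lambda=x-2(x\cdot e-\lambda)e$, then
\begin{equation}\label{refl}
u(x,t)\le u(x^\lambda,t)\quad\text{for }x\cdot e\ge\lambda,\qquad \partial_eu(x,t)<0\quad\text{for }x\cdot e>R.
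\end{equation}
It implies
\begin{equation}\label{mono}
u(x,t)\ge u(x',t)\quad\text{if }|x'|\ge|x|+2R,\qquad |x\wedge\nabla u|\le R|\nabla u|.
\end{equation}

The following lemma is our basic energy estimate. In it, $c\ge0$ is fixed, integrals and norms refer to the measure $e^{cx_1}dx$, and
$$E_c(w)=\int\Bigl(\frac12|\nabla w|^2-\int_0^wg(x,s)\,ds\Bigr).$$
Such weighted energies go back to \cite{fm}; see also \cite{mz}.

\begin{lemma}\label{runmin}
Let $g$ be as in Theorem \ref{forced}, with Lipschitz constant $\ell$. Let $u\in C([0,T],H^1)\cap H^1((0,T),L^2)$ be a nonnegative solution of $u_t=\Delta u+cu_{x_1}+g(x,u)+h$, with $h\in L^2$. Given $w\in H^1$ with $0\le w\le u(\cdot,T)$, put
$$v(x,t)=\min\Bigl\{w(x),\ \min_{t\le s\le T}u(x,s)\Bigr\}.$$
Then
$$E_c(u(T))-E_c(w)+\frac12\iint_{\{u>v\}}u_t^2\le\frac12\Bigl(\|\nabla u(0)\|_{L^2}^2+\ell\|u(0)\|_{L^2}^2+\iint h^2\Bigr).$$
\end{lemma}

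\begin{proof}
For almost every $t$ we have $E_c'(u(t))=h-u_t\in L^2$. Choose partitions $0<t_0<\dots<t_n=T$, with $t_0$ and the mesh tending to $0$, such that the step functions equal to $E_c'(u(t_k))$ on $(t_k,t_{k+1})$ converge to $h-u_t$ in $L^2$. Suitable shifts of uniform grids have this property. Put
$$u_k=u(t_k),\qquad v_n=w,\qquad v_k=\min\{u_k,v_{k+1}\},\qquad d_k=v_{k+1}-v_k.$$
Then $\max\{u_k,v_{k+1}\}=u_k+d_k$, and therefore
$$E_c(v_{k+1})-E_c(v_k)=E_c(u_k+d_k)-E_c(u_k)\ge\int E_c'(u_k)d_k-\frac\ell2\int d_k^2.$$
Since $0\le d_k\le|u_{k+1}-u_k|$, we have $\sum\int d_k^2\to0$, and the piecewise linear interpolants of the $v_k$ have time derivatives bounded in $L^2$. For almost every $x$ the function $u(x,\cdot)$ is absolutely continuous, so these interpolants converge to $v$ almost everywhere. Summing over $k$ gives
$$E_c(w)\ge E_c(v_0)+\iint(h-u_t)v_t-o(1).$$
As $0\le v_0\le u(t_0)$, we have
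$E_c(u(t_0))-E_c(v_0)\le\frac12\|\nabla u(t_0)\|_{L^2}^2+\frac\ell2\|u(t_0)\|_{L^2}^2$.
Together with the energy identity $E_c(u(T))=E_c(u(0))+\iint(h-u_t)u_t$, this yields
$$E_c(u(T))-E_c(w)+\iint(u_t-h)(u_t-v_t)\le\frac12\|\nabla u(0)\|_{L^2}^2+\frac\ell2\|u(0)\|_{L^2}^2.$$
Finally, $v_t=u_t$ almost everywhere on $\{u=v\}$, while $v$ is locally constant in $t$ on $\{u>v\}$. The lemma follows from $(u_t-h)u_t\ge\frac12(u_t^2-h^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{forced}]
By maximal regularity, Lemma \ref{runmin} applies with $c=0$ and $w=u(T)$. As $T\to\infty$ the sets $\{u>v\}$ increase to $\{u>\underline u\}$. Hence $(u-\underline u)_t=u_t\mathbf 1_{\{u>\underline u\}}$ is square integrable. Since $\underline u$ is bounded and nondecreasing in $t$, for every ball $B$ and interval $J$ we get
\begin{equation}\label{L1}
\int_J\int_B|u_t|\le|B|\sup u+C(|B||J|)^{1/2},
\end{equation}
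and also $\int_t^{t+1}\int_B|u_t|\to0$ as $t\to\infty$. So if $u(t_n)\to\varphi$ in $L^2_{loc}$, then $u(t_n+s)\to\varphi$ for all $s\in[0,1]$, and we may pass to the limit in the equation.
\end{proof}

We return to \eqref{eq}, and extend $f$ by $0$ to negative values. For $c\ge0$ let $u^c(x,t)=u(x+cte_1,t)$. Let $\mathcal V_c$ consist of the minimizers of $E_c$ on the sets
$$\{w\in H^1_0(B_K):0\le w\le u^c(\cdot,T)\},\qquad K,T>1,$$
and define
$$S(c)=\sup\{\|w\|_\infty:w\in\mathcal V_c\},\qquad\gamma=S(0).$$

\begin{lemma}\label{levels}
\begin{enumerate}
\item[(i)] $\iint_{\{u>\gamma,\ t>1\}}u_t^2<\infty$.
\item[(ii)] For each $\eps>0$ there is $\sigma>0$ such that $u\ge\gamma-\eps$ for $|x|\le\sigma t$ and $t$ large. In particular $\gamma\le\beta$.
\item[(iii)] If $0<c'<c<c''$, then
$$\limsup_{t\to\infty}\max_{|x|\ge c''t}u\le S(c)\le\liminf_{t\to\infty}\min_{|x|\le c't}u.$$
\item[(iv)] If $w\in\mathcal V_c$ and $0\le s<\|w\|_\infty$, then $F(s)<F(\|w\|_\infty)$.
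\end{enumerate}
\end{lemma}

\begin{proof}
Let $w\in\mathcal V_c$. If (iv) failed, truncating $w$ at a maximum point of $F$ would lower its energy. For $0\le\phi\in C_c^\infty(\RR^N)$ we have $E_c(w)\le E_c((w-\eps\phi)_+)\le E_c(w-\eps\phi)$. Hence $w$ is a stationary weak subsolution in $\RR^N$, and $u^c(\cdot,t)\ge w$ for $t\ge T$. With \eqref{mono}, this gives the second inequality in (iii).

As $K\to\infty$ with $T$ fixed, $\limsup E_c(w)\le E_c(u^c(T))$. Since $w\le S(c)$, Lemma \ref{runmin} on the interval $[1,T]$ gives
$$\iint_{\{u^c>S(c),\ t>1\}}(u^c_t)^2e^{cx_1}dx\,dt<\infty.$$
For $c=0$ this is (i). For $c>0$ it implies $\int(u^c-S(c))_+^2e^{cx_1}dx=O(t)$, and the first inequality in (iii) follows from \eqref{mono}.

For (ii), let $0\not\equiv w\in\mathcal V_0$ and let $V$ solve \eqref{eq} with datum $w$. Then $V_t>0$, so $w\le V(\cdot,\frac12)<V(\cdot,1)$. As $w$ has compact support, there is $a>0$ such that $V(\cdot,1)\ge w(\cdot-x')$ whenever $|x'|\le a$. By iteration, $u\ge\|w\|_\infty$ for $|x|\le at-C$.
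\end{proof}

Any limit of time translates of $u$ is at least $\gamma$ by (ii), and has zero time derivative where it exceeds $\gamma$ by (i). Thus \emph{$\omega(u)$ consists of steady states $\varphi\ge\gamma$}. By \eqref{mono}, each of them has a limit $\varphi(\infty)=\inf\varphi\in[\gamma,\beta]$.

\begin{lemma}\label{flat}
For $t\ge1$ and $r\ge3R$,
\begin{equation}\label{poh}
\int_{B_r}|\nabla u|^2\le C+Cr\int_{\partial B_r}|\nabla u|^2+r\int_{B_r}|u_t||\nabla u|.
\end{equation}
Moreover, $f=0$ on $[\gamma,\beta]$.
\end{lemma}

\begin{proof}
Let $w=u(\cdot,t)$ outside $B_r$, and $w(x)=\min\{|x|,1\}u(rx/|x|,t)$ in $B_r$. By \eqref{refl} and \eqref{mono}, $w\le u(\cdot,t)$, and the tangential gradient of $u$ on $\partial B_r$ is at most $R|\nabla u|/r$. Lemma \ref{runmin} gives $E_0(u(t))\le E_0(w)+C$, whence
$$\int_{B_r}\Bigl(\frac12|\nabla u|^2-F(u)\Bigr)\le C+Cr\int_{\partial B_r}|\nabla u|^2-\frac rN\int_{\partial B_r}F(u).$$
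We obtain \eqref{poh} by inserting this in the Pohozaev identity
\begin{multline*}
\int_{B_r}|\nabla u|^2=N\int_{B_r}\Bigl(\frac12|\nabla u|^2-F(u)\Bigr)\\
+r\int_{\partial B_r}\Bigl(u_r^2-\frac12|\nabla u|^2+F(u)\Bigr)-\int_{B_r}u_t\,x\cdot\nabla u.
\end{multline*}

If $\gamma=\beta$, this number is the limit at infinity of a steady state, so it is a zero of $f$. Otherwise, suppose that $f\ne0$ on some interval $[s_1,s_2]\subset(\gamma,\beta)$. By Lemma \ref{levels}(i), $u_t\to0$ uniformly on $\{s_1\le u\le s_2\}$, so $|\Delta u|$ is bounded below there for large $t$. By the $C^3$ bound, the oscillation of $u$ on any unit ball centred in this set is bounded below. In view of \eqref{refl} and \eqref{mono}, the set meets each ray, outside $B_{4R}$, in an interval of bounded length.

Let $V(t)=\|(u-s_1)_+\|_{L^2}^2$. If $L$ is large and $L^N\le V(t)\le4L^N$, it follows that on every ray $u$ falls from $s_2$ to $s_1$ over a bounded distance, at a radius comparable to $L$. Hence, for some constant $C_1$,
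\begin{equation}\label{wall}
\int_{B_{C_1L}}|\nabla u|^2\ge L^{N-1}/C_1.
\end{equation}
Now $V$ is unbounded because $s_2<\beta$, and $(\sqrt V)'\in L^2(1,\infty)$ by Lemma \ref{levels}(i). So \eqref{wall} holds on time intervals $J_L$ with $|J_L|/L^N\to\infty$. By \eqref{L1} there is $t\in J_L$ with $\int_{B_{2C_1L}}|u_t|=o(1)$. By \eqref{mono} there is $r\in[C_1L,2C_1L]$ such that $u(\cdot,t)$ oscillates by $O(1/L)$ on $B_{r+1}\setminus B_{r-1}$. Interpolation with the $C^3$ bound gives $|\nabla u|\le CL^{-2/3}$ on $\partial B_r$. Then \eqref{poh} and \eqref{wall} yield $L^{N-1}\le C+CL^{N-4/3}+o(L)$, a contradiction.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Suppose first that $f'(\beta)\ne0$. We show that $u$ converges, by reduction to an asymptotically autonomous problem as in \cite{dp}. By Lemma \ref{flat}, $\gamma=\beta$. If $\beta>0$, then $f'(\beta)<0$ by Lemma \ref{levels}(iv). The same holds if $\beta=0$, for if $f'(0)>0$ there are arbitrarily small compactly supported functions of negative energy, and then $\gamma>0$.

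Take $\sigma$ from Lemma \ref{levels}(ii) with $\eps$ small. For small $k>0$, comparison gives
$$u-\beta\le Ce^{-k|x|}\quad\text{in }\RR^N,\qquad\beta-u\le Ce^{k(\sqrt{1+|x|^2}-\sigma t)}\quad\text{for }|x|\le\sigma t.$$
Let $\chi$ be a cut-off function equal to $1$ on $B_{\sigma/4}$ and supported in $B_{\sigma/2}$. For large $C'$ and $t$, the function $\tilde u=\chi(x/t)(u-\beta+C'e^{-k\sigma t/2})$ is nonnegative and bounded, and tends to $0$ as $|x|\to\infty$ uniformly in $t$. It solves $\tilde u_t=\Delta\tilde u+f(\beta+\tilde u)+h$, where $\|h(\cdot,t)\|_{C^1}$ decays exponentially by parabolic estimates.

By \cite[Theorem 2.1]{fop}, a nonnegative, bounded and uniformly decaying solution converges uniformly to a steady state, provided that the nonlinearity is $C^1$, vanishes at $0$ with negative derivative, and the forcing decays exponentially in $C^\alpha(\RR^N)$. The limit is zero or radially decreasing \cite{gnn}. This proves the theorem in the present case.

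Suppose now that $f'(\beta)=0$, so that $f'=0$ on $[\gamma,\beta]$. We know that $\omega(u)$ consists of steady states, so (i) and (ii) follow from the Key Lemma. Let $a(t)=\max u(\cdot,t)$, which is attained in $\overline B_R$. Assume that $a(t)\to a$. If $f(a)=0$, then $\omega(u)=\{a\}$ by the strong maximum principle. If $f(a)\neq0$, then $\omega(u)$ consists of ground states with the same centre and height. These coincide, by uniqueness for the radial initial value problem. This proves (iii).

Finally, let $\liminf a(t)<a<\limsup a(t)$. Then $f(a)>0$, since otherwise the inequality $u\le a$ would persist. Along times with $a(t_n)=a$ we therefore obtain a ground state $\varphi\in\omega(u)$ of height $a$, with $\varphi(\infty)\in[\gamma,\beta]$. This proves (iv).
\end{proof}

\section{Proof of the Key Lemma}

Throughout this section $f=f'=0$ on $[\gamma,\beta]$. A nonconstant $\varphi\in\omega(u)$ satisfies \eqref{refl} and \eqref{mono}. The strict inequality follows from the strong maximum principle, since $\varphi$ cannot equal its infimum on a half-space. To treat both parts of the Key Lemma together, we let $U$ denote
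\begin{equation}\label{U}
\text{a nonconstant $\varphi\in\omega(u)$, or $u$ itself if $\omega(u)$ contains no constant.}
\end{equation}
Put
$$m=|\nabla U|,\qquad n=-\nabla U/m,\qquad p=x-(x\cdot n)n.$$
Then $|p|\le R$ by \eqref{mono}. Proposition \ref{grad} in the Appendix states that
\begin{equation}\label{soft}
|D^k\log m|+|D^kp|\to0\quad(k=1,2)\qquad\text{as }|x|\to\infty,\ |x|/t\to0.
\end{equation}
On the tangent space of a level set, $Dn=(x\cdot n)^{-1}(I-Dp)$. Hence the level sets in this range, which are radial graphs, have positive curvature and bound convex bodies.

Let $H(\theta,s,t)$, $\theta\in S^{N-1}$, be the support function of such a body $\{U(\cdot,t)\ge s\}$. For functions of $\theta$, $\nabla$ is the gradient on the sphere, $\langle\cdot\rangle$ is the mean value, and $\|\cdot\|$, $\|\cdot\|_1$ are the $L^2$ and $L^1$ norms for the normalized measure. The point with normal $\theta$ is $X=H\theta+\nabla H$, and $\nabla U(X)=\theta/H_s$, $U_t(X)=-H_t/H_s$. Differentiating the first of these identities in $\theta$ and $s$ gives the well-known equation (cf. \cite{ls})
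\begin{equation}\label{H}
H_t=\frac{H_{ss}-b^{-1}(\nabla H_s,\nabla H_s)}{H_s^2}-\tr b^{-1}-f(s)H_s,\qquad b=\nabla^2H+HI.
\end{equation}

We replace $s$ by the mean radius $r=\rho(s,t):=\langle H\rangle$, and write
$$H=r+\delta(r,\theta,t),\quad y=\delta_r,\quad G=\nabla^2\delta+\delta I,\quad\mu=-\frac1{\rho_s},\quad\kappa=\frac{\rho_{ss}}{\rho_s^2}=-\frac{\mu_r}\mu.$$
Then $b=rI+G$, $\langle\delta\rangle=0$, and
\begin{equation}\label{link}
\nabla\delta=p(X),\qquad(1+y)\,m(X)=\mu.
\end{equation}
In particular $|\nabla\delta|\le R$ and $|\delta|\le\pi R$. The \emph{Steiner point} of the level set is
$$z(r,t)=N\langle\theta\delta\rangle.$$
Let $\Lambda=-\Delta_{S^{N-1}}-(N-1)$. This operator vanishes on spherical harmonics of degree $1$ and is at least $N+1$ on those of higher degree. We have $\tr G=-\Lambda\delta$ and $\|G\|\le C\|\Lambda\delta\|$.

In the new variables, \eqref{H} reads
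$$\delta_t+(\rho_t+f\rho_s)(1+y)=\kappa-\frac{N-1}r-\kappa y+y_r-\frac{\Lambda\delta}{r^2}+Q,$$
where
$$Q=\frac{\kappa y^2}{1+y}+\Bigl(\frac1{(1+y)^2}-1\Bigr)y_r-\frac{b^{-1}(\nabla y,\nabla y)}{(1+y)^2}-\frac{\tr(G^2b^{-1})}{r^2}.$$
Taking means gives $\rho_t+f\rho_s=\kappa-(N-1)/r+\langle Q\rangle$. Substituting this back, we arrive at an equation in which $f$ no longer appears:
\begin{equation}\label{delta}
\LL\delta=r^{-2}\Lambda\delta-q,\qquad\LL=\partial_r^2+B\partial_r-\partial_t,
\end{equation}
with $B=(N-1)/r-2\kappa$ and $q=Q-(1+y)\langle Q\rangle$. Consequently,
\begin{equation}\label{z}
|\LL z|\le N\|q\|_1.
\end{equation}

For every $\tau>0$ there are $L,\sigma>0$ such that, for $L\le r\le\sigma t$,
\begin{equation}\label{small}
|y|+|y_r|+|y_{rr}|+|\nabla y|+|\nabla y_r|+|\kappa|+|\kappa_r|+\frac{1+|G|+|G_r|}r\le\tau.
\end{equation}
To see this, differentiate \eqref{link} and use \eqref{soft} and $X_r=(1+y)\theta+\nabla y$. Two $r$-derivatives of the first identity bound $\nabla y$ and $\nabla y_r$, together with $y$ and $y_r$, which have mean zero. Its $\theta$-derivative is the tangential identity $G=\delta I+Dp\,(rI+G)$, which bounds $G$ and $G_r$. The second identity gives $y_r=-(1+y)(\kappa+\partial_r\log m(X))$. Taking the mean of this equation and of its $r$-derivative bounds $\kappa$ and $\kappa_r$, and then $y_{rr}$.

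Set $d^2=\langle\delta\Lambda\delta\rangle$ and
$$D_0=\|y\|^2+\frac{d^2}{r^2},\qquad D_1=\frac{\langle y\Lambda y\rangle}r+\frac{\|\Lambda\delta\|^2}{r^3},\qquad D_2=\|y_r\|^2.$$
Wherever $|y|+|G|/r\le1/2$, we have, with $C=C(N)$,
\begin{align}
\|q\|_1&\le C(|\kappa|+1/r)D_0+C\sqrt{D_0D_2}+CD_1,\label{q}\\
\LL\|\delta\|^2&\ge2D_0-2\pi R\|q\|_1,\label{i0}\\
\LL(d^2/r)&\ge\frac14D_1-\Bigl(B-\frac{N+5/4}r\Bigr)_+D_0-\frac Cr\sup_\theta|G|\,\|q\|_1.\label{i1}
\end{align}
The first two follow directly from the definition of $Q$ and from \eqref{delta}. For the third, compute
$$\LL(d^2/r)=2D_1-\frac4{r^2}\langle y\Lambda\delta\rangle+\frac{2-rB}{r^3}d^2-\frac2r\langle q\Lambda\delta\rangle.$$
Then use $4r^{-2}|\langle y\Lambda\delta\rangle|\le r^{-1}\langle y\Lambda y\rangle+4r^{-3}d^2$ and $(N+\frac{13}4)d^2\le\frac74\|\Lambda\delta\|^2$.

Where \eqref{small} holds,
$$|Q|+|Q_r|\le C\tau\bigl(|y|+|y_r|+|\nabla y|/r+|G|/r^2\bigr).$$
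Since $\LL y=-B_ry+r^{-2}\Lambda y-2r^{-3}\Lambda\delta-q_r$, we also have there
\begin{equation}\label{i2}
\LL\|y\|^2\ge2D_2-C\tau(D_0+D_1+D_2).
\end{equation}

\begin{lemma}\label{far}
There is $C_0=C_0(N,R)$ with the following property. If $0<\eta<1$, $A\ge C_0/\eta$ and $A\tau\le\eta/C_0$, then in the region of \eqref{small} the function
$$W_0=\eta\|\delta\|^2+A\bigl(d^2/r+\|y\|^2\bigr)$$
satisfies $0\le W_0\le C_0\eta$ and $\LL W_0\ge(N+1)\|q\|_1+\eta D_0$.
\end{lemma}

\begin{proof}
The bound on $W_0$ follows from $d\le R$ and \eqref{small}. By \eqref{q}--\eqref{i2},
\begin{multline*}
\LL W_0-(N+1)\|q\|_1\ge2\eta D_0+\frac A4(D_1+D_2)\\
-CA\tau(D_0+D_1+D_2)-C\sqrt{D_0D_2}-CD_1,
\end{multline*}
and Young's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of part {\rm(a)} of the Key Lemma]
Let $U=\varphi$. We argue in two steps.

\medskip\noindent{\bf Claim 1.} \emph{After a translation of the origin, $\delta\to0$ uniformly as $r\to\infty$.}

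Here $\LL=\varpi^{-1}\partial_r(\varpi\partial_r)$ with $\varpi=r^{N-1}\mu^2$. A bounded function with $\LL w\ge0$ is eventually monotone. By Lemma \ref{far} and \eqref{z}, this applies to $W_0$ and to $W_0+z_i$. Since $d^2/r+\|y\|^2\to0$, both $z$ and $\|\delta-z\cdot\theta\|$ have limits. As $|\nabla\delta|\le R$, it suffices to show that the second limit is zero.

If it is not, $w=W_0-W_0(\infty)$ satisfies $\LL w\ge a/r^2$ for large $r$, with $a>0$. Let $K$ be large, and let $\psi$ be a cut-off function supported where $K|w|\le1$. Multiplying by $\varpi\psi^2e^{Kw}$ and integrating by parts, we get
$$a\int\varpi\psi^2e^{Kw}r^{-2}dr\le\frac1K\int\varpi\psi'^2e^{Kw}dr.$$
Hence the numbers $a_j=\int_{2^j}^{2^{j+1}}\varpi r^{-2}dr$ satisfy $a_j\le\eps(a_{j-1}+a_{j+1})$ for every $\eps>0$ and all $j\ge j_\eps$. Since $a_j\le C2^{Nj}$, iteration gives $a_j\le C(2\eps)^{j-j_\eps}4^{Nj}$. It follows that $\int_r^\infty\mu$, and therefore $\phi=\varphi-\varphi(\infty)>0$, decays faster than any power. Then $\Delta\phi\le C\phi^2\le|x|^{-2}\phi$ for large $|x|$, and comparison gives $\phi\ge|x|^{-N}/C$. This contradiction proves the claim.

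\medskip\noindent{\bf Claim 2.} \emph{With this origin, $\varphi$ is radial and decreasing.}

Fix a unit vector $e$. Let $\lambda_0$ be the infimum of those $\lambda>0$ for which
\begin{equation}\label{mp}
\varphi(x)\le\varphi(x^{\lambda'})\quad\text{whenever }x\cdot e\ge\lambda'\ge\lambda.
\end{equation}
It is enough to prove that $\lambda_0=0$; strict monotonicity then follows from the strong maximum principle. Suppose that $\lambda_0>0$. The validity of \eqref{mp} for all $x$ on a given convex level set is equivalent to
\begin{equation}\label{mpH}
H(\theta)\le\tilde H(\theta):=H(\theta-2(\theta\cdot e)e)+2\lambda\,\theta\cdot e\quad\text{for }\theta\cdot e\ge0.
\end{equation}
Here $\tilde H$ is the support function of the reflected body, so it also solves \eqref{H}.

Let $K=4N$. Take $L_1$ so large that for $r\ge L_1$ we have $2|\delta|<\lambda_0/K$, and \eqref{small} holds with a small $\tau=\tau(N)$. By Claim 1, $\varphi$ is not symmetric about the plane $x\cdot e=\lambda_0$. The strong maximum principle and Hopf's lemma then give $\lambda\in(\lambda_0/2,\lambda_0)$ such that \eqref{mp} holds on the compact body with $r=L_1$. We show that \eqref{mpH} holds for all $r\ge L_1$, which contradicts the definition of $\lambda_0$.

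For $\theta\cdot e\ge1/K$ it holds by the choice of $L_1$. Let $\Psi=\cos(K\theta\cdot e)$, and suppose that $(H-\tilde H)/\Psi$ has a positive supremum $\nu$ on $\{r\ge L_1,\ 0\le\theta\cdot e\le1/K\}$. By Claim 1 it is attained, necessarily at an interior point. Put $P=\nabla^2\Psi+\Psi I$. At that point $H_s=\tilde H_s$, $b\le\tilde b+\nu P$, and for every tangent vector $v$,
$$H_{ss}+2\nabla H_s\cdot v+b(v,v)\le\tilde H_{ss}+2\nabla\tilde H_s\cdot v+\tilde b(v,v)+\nu P(v,v).$$
The minimum over $v$ of the left side is the numerator in \eqref{H}. Take $v=-\tilde b^{-1}\nabla\tilde H_s$ and subtract the equations for $H$ and $\tilde H$. By the convexity of $b\mapsto\tr b^{-1}$,
$$-\nu\tr(\tilde b^{-2}P)\le\tr b^{-1}-\tr\tilde b^{-1}\le\nu P(v,v)/H_s^2.$$
Multiplying by $r^2$ and using \eqref{small}, we get $-\tr P\le C(N)\tau$. On the other hand, $\tr P\le-\frac38K^2+2(N-1)<-1$. This is the desired contradiction.
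\end{proof}

From now on $\omega(u)$ contains no constant, and $U=u$. By part (a), $\omega(u)$ is a compact set of ground states. Each has a nondegenerate maximum, because $f$ does not vanish at its height. Thus for large $t$ the function $u(\cdot,t)$ has a unique critical point $\xi(t)$, and the level sets are strictly convex in the whole range $0<r\le\sigma t$. For fixed $L$, uniformly in $0<r\le2L$ as $t\to\infty$,
\begin{equation}\label{core}
|y|+|\nabla y|+|G|/r+|z-\xi|\to0,\qquad\mu\ge r/C_L,\qquad|\kappa|\le C_L/r.
\end{equation}
Moreover, there is $r_0\in(0,1)$ such that
\begin{equation}\label{B}
|rB-N-1|\le1/4\quad\text{for $r\le r_0$ and $t$ large.}
\end{equation}
Indeed, let $t_n\to\infty$ and $r_n\le2L$. Along a subsequence, $r_n^{-2}\bigl(u(\xi(t_n)+r_nx,t_n)-\max u(\cdot,t_n)\bigr)$ converges in $C^2_{loc}$ to a radial function with negative radial derivative. If $r_n\to0$, this limit is a multiple of $|x|^2$.

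\begin{lemma}{\rm\bf(Main Lemma)}\label{main}
For every $\eta>0$ there exist $\sigma,t_0>0$ and a function $W(r,t)$ such that
$$0\le W\le\eta,\qquad\LL W\ge|\LL z|\qquad\text{for }0<r\le\sigma t,\ t\ge t_0.$$
\end{lemma}

\begin{proof}
We begin with estimates for $r\le2L$, where $L$ is arbitrary. Let $\vartheta(t)$ be the supremum of $|\nabla u_t|$ over a fixed ball containing these level sets. On any fixed ball $u>\gamma$ for large $t$. So $\int^\infty\vartheta^2dt<\infty$, by Lemma \ref{levels}(i) and parabolic estimates for $u_t$. From $H_t=-H_su_t$ we find
$$\delta_t=\frac{1+y}\mu\bigl(u_t-\langle(1+y)u_t\rangle\bigr),\qquad\text{so that}\quad|\delta_t|\le C_L\vartheta.$$
Next, multiply \eqref{eq} by $\nabla u$ and integrate over $\{u>s\}$. Since $\nabla u$ has integral zero on this set,
$$\int_{\{u>s\}}\bigl(u_t-u_t(\xi,t)\bigr)\nabla u\,dx=\frac12\int_{\{u=s\}}m^2n=\frac{\mu^2r^{N-1}}2\int_{S^{N-1}}\frac{\det(I+G/r)}{(1+y)^2}\,\theta\,d\theta.$$
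The left side is $O(\vartheta r^{N+2})$. Expanding the right side and using $\langle\theta\tr G\rangle=0$ gives $|z_r|\le C_L\vartheta r+C(\|y\|^2+\|G\|^2/r^2)$. Also $\|y\|^2\le|z_r|^2+rD_1$ and $\|G\|^2\le Cr^3D_1$. By \eqref{core}, therefore,
\begin{equation}\label{D0}
|z_r|^2\le C_L\vartheta^2r^2+o(1)rD_1,\qquad D_0\le C_Lr(\vartheta^2+D_1).
\end{equation}
By \eqref{delta}, $y_r=\delta_t-By+r^{-2}\Lambda\delta-q$, and the terms of $q$ containing $y_r$ can be absorbed. This gives
\begin{equation}\label{D2}
D_2\le C_L(\vartheta^2+D_1)/r.
\end{equation}
For $r\le r_0$ the constants do not depend on $L$, so \eqref{q} yields
\begin{equation}\label{qcore}
\|q\|_1\le C_1(\vartheta^2+D_1)\quad\text{for }r\le r_0,
\end{equation}
with $C_1$ independent of $L$.

We need one more auxiliary function. Let $\Pi$ be the projection onto the spherical harmonics of degrees $2,\dots,K$, and let $Y=(\nu^2+\|\Pi\delta\|^2)^{1/2}$, where $0<\nu<1$. By \eqref{delta},
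\begin{equation}\label{Y}
\LL Y\ge\frac{\nu^2}{Y^3}\Bigl(\|\Pi y\|^2+\frac{\|\Pi\delta\|^2}{r^2}\Bigr)-C_K\|q\|_1,
\end{equation}
with $C_K\ge1$ independent of $\nu$. Let $\zeta(r)$ be a cut-off function which is $0$ for $r\le L$ and $1$ for $r\ge2L$, and define
$$W=\eta\|\delta\|^2+A\Bigl(\frac{d^2}r+\zeta\|y\|^2\Bigr)+\frac\eta{C_K}Y+C_2\int_t^\infty\vartheta^2.$$
The parameters are fixed in the following order. First $A$ is large in terms of $\eta<1$, $N$, $R$ and $C_1$. Then $\tau$ is as in Lemma \ref{far}, and $L,\sigma$ are as in \eqref{small}. After these come $K$, $\nu$, $C_2$ and finally $t_0$. By Lemma \ref{far} and \eqref{core}, $0\le W\le C(N,R)\eta$, which suffices since $\eta$ is arbitrary. By \eqref{z}, it remains to prove that $\LL W\ge N\|q\|_1$.

For $2L\le r\le\sigma t$ this follows from Lemma \ref{far} and \eqref{Y}.

For $r\le r_0$, by \eqref{i0}, \eqref{i1}, \eqref{core} and \eqref{B},
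$$\LL W-N\|q\|_1\ge\frac A4D_1-C(N,R)\|q\|_1+C_2\vartheta^2,$$
which is nonnegative by \eqref{qcore}.

For $r_0\le r\le2L$ we use \eqref{q}--\eqref{i2}. Each multiple of $\sqrt{D_0D_2}$, including the one produced by $\zeta'$, is at most $D_1+C_*(D_0+\vartheta^2)$ by \eqref{D2}. Here $C_*$ denotes constants that depend on $A$ and $L$, but not on $K$ or $\nu$. By \eqref{core}, $Y\le2\nu$ for large $t$. Hence
\begin{multline*}
\LL W-N\|q\|_1\ge D_1-C_*(D_0+\vartheta^2)\\
+\frac\eta{8\nu C_K}\Bigl(\|\Pi y\|^2+\frac{\|\Pi\delta\|^2}{4L^2}\Bigr)+C_2\vartheta^2.
\end{multline*}
Separating the harmonics of degree $1$, of degrees $2,\dots,K$, and of degree greater than $K$, we get from \eqref{D0}
$$D_0\le C_L\vartheta^2+C_K'\bigl(\|\Pi y\|^2+\|\Pi\delta\|^2\bigr)+\bigl(2L/K+o(1)\bigr)D_1.$$
The desired inequality follows by taking $K\ge4LC_*$, then $\nu$ small, and then $C_2$ large.
\end{proof}

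To use the Main Lemma we need information on the boundary $r=\sigma t$. The level sets there need not become round \cite{rossi}, but they have a limiting shape. For bistable fronts, shapes of this kind were obtained in \cite{rou}.

\begin{lemma}\label{outer}
There are arbitrarily small $\sigma>0$ for which $z(\sigma t,t)$ converges as $t\to\infty$.
\end{lemma}

\begin{proof}
Fix unit vectors $\theta,\theta'$. For large $r$ define $\Sigma(r,t)\in[-2R,2R]$ by
$$u((r+\Sigma)\theta,t)=u(r\theta',t).$$
By \eqref{mono}, the radial function of a distant level set is $2R$-Lipschitz on the sphere, so it differs from the support function by $O(1/r)$. It is therefore enough to find $\sigma$, independent of $\theta,\theta'$, such that $\Sigma(r(t),t)$ converges whenever $r(t)=\sigma t+O(1)$.

\medskip\noindent\emph{The case $\gamma=0$.} Let $\sigma>0$ be arbitrary, $k=\sigma/2$ and $\eps=k^2/36$. Since $f'=0$ on $[0,\beta]$, there is $L$ with $|f(u)|\le\eps u$ for $|x|\ge L$. Comparison with exponentials in half-spaces gives $u\le C\exp(-\frac23k|x|+(\frac49k^2+\eps)t)$. Hence
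\begin{equation}\label{source}
e^{k|x|-k^2t}|f(u)|\le Ce^{k|x|-k^2t}u^2\le Ce^{-k|x|/3-2\eps t}.
\end{equation}
Thus $I(t)=\int e^{k\theta\cdot x-k^2t}u\,dx$ equals $I_\theta+O(e^{-2\eps t})$ for some $I_\theta$. The quantity
$$I_1(t)=e^{-k^2t}\int_{\{\theta\cdot x>L\}}\sinh(k(\theta\cdot x-L))\,u\,dx$$
satisfies $0<I_1\le I$ and $I_1'\ge-\eps I_1$, so $I_\theta>0$. Now use Duhamel's formula together with the identity
$$\frac{|x|^2}{4t}-\frac{|x-x'|^2}{4(t-s)}=\frac{x\cdot x'}{2t}-\frac{|x|^2s}{4t^2}-\frac{|x'-sx/t|^2}{4(t-s)}.$$
By \eqref{source}, the times $s\ge t/2$ are negligible, and dominated convergence applies to $s\le t/2$. Uniformly for bounded $a$, we obtain
$$u((\sigma t+a)\theta,t)=(4\pi t)^{-N/2}e^{-k^2t-ka}\bigl(I_\theta+o(1)\bigr).$$
Therefore $\Sigma(r(t),t)\to k^{-1}\log(I_\theta/I_{\theta'})$.

\medskip\noindent\emph{The case $\gamma>0$.} We use two claims.

\medskip\noindent{\bf Claim 3.} \emph{There are arbitrarily small speeds $0<c_1<\sigma<c_2<c_3$ such that, with $k=c_1/4$, for each fixed $C$ and all large $t$,}
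\begin{align*}
f'(u)&\le k^2&&\text{\emph{if} }\ c_1t-C\le|x|\le c_3t+C,\\
m&\ge e^{-k(\sigma-c_1)t/2}&&\text{\emph{if} }\ \bigl||x|-\sigma t\bigr|\le C,\\
m&\ge e^{-k(c_3-c_2)t/2}&&\text{\emph{if} }\ \bigl||x|-c_3t\bigr|\le C.
\end{align*}

By Lemma \ref{levels}(iii), $S$ is nonincreasing on $(0,\infty)$ and at most $\beta$. It vanishes for large $c$, because $f(u)\le Cu$. By Lemma \ref{levels}(ii), (iv) and Lemma \ref{flat}, $S(0+)=\gamma$. At a continuity point $c$ of $S$, $u\to S(c)$ near $|x|=ct$, so $f(S(c))=0$. Consequently, if $S(c-)>0$, then $f(S(c-))=0$, and $f'(S(c-))\le0$ by Lemma \ref{levels}(iv).

Suppose first that there are arbitrarily small $c_*>0$ near which $S$ is not locally constant. Fix one, and for small $\eps$ take
$$c_1=c_*-\eps,\qquad\sigma=c_*-\eps^2,\qquad c_2=c_*-\eps^3,\qquad c_3=c_*-\eps^4.$$
The first inequality holds because $u$ is close to $S(c_*-)$ in the region concerned. On each ray, $u$ drops by a fixed amount between the radii $(c_*\mp\eps^5)t$, so $m\ge t^{-2}$ at some point in between. If $c_*$ is small, \eqref{soft} gives $|\nabla\log m|\le1$ for $c_*t/2\le|x|\le2c_*t$. Thus $m\ge e^{-3\eps^2t}$ and $m\ge e^{-3\eps^4t}$ in the second and third regions respectively, which is enough.

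Otherwise $S=\gamma$ on a maximal interval $(0,c_*)$. Take $\sigma<c_*/3$, $c_1=\sigma/2$, $c_2=2\sigma$ and $c_3=3\sigma$. Now $f'(u)\to0$ uniformly when $|x|/t$ stays in a compact subset of $(0,c_*)$. It suffices to show that $m\ge e^{-o(t)}$ at such points $(x,t)$.

Let $e=x/|x|$ and $Z=-\partial_eu$, a positive solution of the linearized equation in a half-space. At time $t'=|x|/c_*$, $u$ drops by a fixed amount between $(1-\eps)x$ and $(1+\eps)x$, so $Z\ge t^{-2}$ somewhere on this segment. A Harnack chain gives $Z\ge e^{-C\eps t}$ on $B_{1/\eps}(x)$ at time $t'+\eps t$. From then until time $t$ we have $|f'(u)|\le\eps^2$ on this ball. Comparison with its first Dirichlet eigenfunction gives $Z(x,t)\ge e^{-C\eps t}$, with $C$ independent of $\eps$. This proves the claim.

\medskip\noindent{\bf Claim 4.} \emph{For each $\eta\in(0,1)$ there is $t_0$ with the following property. Let $T$ be large, $r_T=\sigma T+O(1)$, $|\lambda|\le2R+2$ and $\Sigma(r_T,T)\ge\lambda+\eta$. Then $(r_T+\eta,T)$ is joined to the line $t=t_0$ by a path on which}
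$$\Sigma>\lambda-3\eta,\qquad t_0\le t\le T,\qquad r\ge\ell(t):=\min\{c_2t,\ c_1(T+t)/2\}.$$

For a large constant $K$ put
\begin{align*}
U^+(r,t)&=\max_{|e|=1}u(-K\theta+(r+K)e,t),\\
U^-(r,t)&=\min_{|e|=1}u(K\theta'+(r-K)e,t).
\end{align*}
Let $r\ge3K$. A point of the first sphere making an angle $a$ with $\theta$ has norm at least $r+Ka^2/C$. A point of the second making an angle $a$ with $\theta'$ has norm at most $r-Ka^2/C$. Since the level sets are $2R$-Lipschitz radial graphs, for $K\ge CR^2/\eta$ we have
\begin{equation}\label{Upm}
\begin{gathered}
u(r\theta,t)\le U^+(r,t)\le u((r-\eta)\theta,t),\\
u((r+\eta)\theta',t)\le U^-(r,t)\le u(r\theta',t).
\end{gathered}
\end{equation}
Let $\chi$ be a cut-off function equal to $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$, and set
\begin{gather*}
\psi=Me^{-k(r-\ell(t))}\chi(r-c_3t),\\
\Phi=U^+(r+\lambda-t^{-1/2},t)-U^-(r,t)-\psi.
\end{gather*}
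Then $\Phi\le0$ on $r=\ell(t)$, and $\Phi\to0$ as $r\to\infty$. By \eqref{Upm} and the second inequality of Claim 3, $\Phi(r_T,T)>0$. Also by \eqref{Upm}, $\Phi(r,t)>0$ implies $\Sigma(r+\eta,t)>\lambda-3\eta$ if $t_0\ge\eta^{-2}$. So it suffices to show that the component of $\{\Phi>0,\ r\ge\ell(t),\ t_0\le t\le T\}$ containing $(r_T,T)$ meets $t=t_0$.

If it does not, then $e^{-C't}\Phi$ has a positive maximum on it, at a point with $t>t_0$ and $r>\ell(t)$. Here $C'>\max_{[0,M]}|f'|$. Freeze the extremal directions $e$ at this point, and call the resulting smooth functions $v^+$ and $v^-$, so that $v^+-v^--\psi$ touches $\Phi$ from below. At the point, the spherical Laplacians have the favourable signs, and $v^+_r\le-m/2$. The two spheres have curvatures differing by $O(t^{-2})$, since $r\ge\ell(t)\ge c_1t$, while the shift $-t^{-1/2}$ has derivative $\frac12t^{-3/2}$. With $\mathcal P=\partial_t-\partial_r^2-\frac{N-1}{r-K}\partial_r$, we get for large $t_0$
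$$\mathcal P(v^+-v^-)\le\alpha(v^+-v^-)-\tfrac18t^{-3/2}m,\qquad\alpha=\frac{f(v^+)-f(v^-)}{v^+-v^-}.$$
By Claim 3, $\alpha\le k^2$ if $r\le c_3t+1$. The left derivative of $\ell$ is at least $2k$. Therefore $\mathcal P\psi\ge\alpha\psi$, except in the band $0\le r-c_3t\le1$. There the error is $O(e^{-k(c_3-c_2)t})$, which is less than $\frac18t^{-3/2}m$ by Claim 3. Thus $C'\Phi\le\mathcal P(v^+-v^--\psi)\le\alpha\Phi$, a contradiction. The choice of $t_0$ did not depend on $T$, so the claim is proved.

\medskip
Suppose now that $\Sigma(r(t),t)$ has lower and upper limits $\lambda_-<\lambda_+$, and take $\eta<\min\{1,(\lambda_+-\lambda_-)/12\}$. Apply Claim 4 alternately as it stands and with $\theta,\theta'$ interchanged. We obtain times $T_{n+1}\ge2c_2T_n/c_1$ and paths $\Gamma_n$ in $t_0\le t\le T_n$, from $(\sigma T_n+O(1),T_n)$ to points $(r_n,t_0)$. On these paths, alternately, $\Sigma>\lambda_+-5\eta$ and $\Sigma<\lambda_-+5\eta$.

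Consecutive paths are disjoint, and $\Gamma_{n+1}$ meets $t=T_n$ only where $r\ge c_2T_n-C$, to the right of the starting point of $\Gamma_n$. Hence $r_n$ is increasing, and $\Sigma(\cdot,t_0)$ has no limit at $\lim r_n\le\infty$. But $\Sigma(\cdot,t_0)$ is continuous, and it has a limit at infinity. Indeed, $u(\cdot,t_0)$ lies between two multiples of $e^{t_0\Delta}u_0$, so
$$\log u(r\theta,t_0)=-\frac{r^2}{4t_0}+\frac r{2t_0}\Bigl(\max_{x\in\operatorname{supp}u_0}x\cdot\theta+o(1)\Bigr).$$
This contradiction proves the lemma.
\end{proof}

\begin{proof}[Proof of part {\rm(b)} of the Key Lemma]
We must show that $\xi(t)$ converges. Suppose that a coordinate, say $\xi_1(t)$, has lower and upper limits $\lambda_-<\lambda_+$. Apply Lemma \ref{main} with $\eta=(\lambda_+-\lambda_-)/8$. By Lemma \ref{outer} we may decrease $\sigma$ so that $z_1(\sigma t,t)$ converges. Reversing the first axis and increasing $t_0$ if necessary, we may assume that
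\begin{equation}\label{side}
z_1(\sigma t,t)<\lambda_+-3\eta\quad\text{for }t\ge t_0.
\end{equation}
By \eqref{core} there are increasing times $t_n\to\infty$ such that, for all $0<r\le r_0$,
$$z_1(r,t_n)>\lambda_+-\eta\quad(n\text{ even}),\qquad z_1(r,t_n)<\lambda_-+\eta\quad(n\text{ odd}).$$
By \eqref{B} and the boundedness of $B$ for $r\ge r_0$, $\LL(1/r+Ct)<0$ for some $C$. Hence $\Phi=z_1+W-\eps(1/r+Ct)$ satisfies $\LL\Phi>0$, and $\Phi\to-\infty$ as $r\to0$.

For $n$ even and $\eps=\eps_n$ small, the point $(r_0,t_n)$ lies in $\{\Phi>\lambda_+-\eta,\ t\le t_n\}$. By the maximum principle its component meets $t=t_0$ or $r=\sigma t$. On this component $z_1>\lambda_+-2\eta$, so \eqref{side} excludes the second possibility. Adding the segment $(0,r_0]\times\{t_n\}$, we obtain a path $\Gamma_n$ from $(0,t_n)$ to a point $(r_n,t_0)$, on which $z_1>\lambda_+-2\eta$.

For $n$ odd, the same argument applied to $-z_1$ gives a path $\Gamma_n$ from $(0,t_n)$ to $t=t_0$ or to $r=\sigma t$, on which $z_1<\lambda_-+2\eta$. It cannot cross $\Gamma_{n+1}$, so it too ends at a point $(r_n,t_0)$. Since consecutive paths are disjoint, $0<r_1<r_2<\dots\le\sigma t_0$. This contradicts the continuity of $z_1(\cdot,t_0)$ at $\lim r_n$.
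\end{proof}

\section{Appendix: Some technical results}

The Bernstein argument in the next proof is modelled on that of \cite{sz}.

\begin{proposition}\label{grad}
Let $f=f'=0$ on $[\gamma,\beta]$, and let $U$ be as in \eqref{U}. Then \eqref{soft} holds.
\end{proposition}

\begin{proof}
All limits are taken along points $(x_0,t_0)$ with $|x_0|\to\infty$ and $|x_0|/t_0\to0$. Near these points the distance from $U$ to $[\gamma,\beta]$ tends to $0$, by Lemma \ref{levels}(ii). So $f'(U)\to0$. Also $m\to0$, since limits of translates of $U$ are bounded entire solutions of the heat equation. Put $e=x_0/|x_0|$ and $Z=-\partial_eU$. Then $Z>0$ for $x\cdot e>R$, and
\begin{equation}\label{lin}
Z_t=\Delta Z+f'(U)Z.
\end{equation}

\smallskip\noindent\emph{Step 1: $m(x_0,t_0)\ge e^{-o(|x_0|)}$.} Given $\eps>0$, take $L>R$ and $\sigma$ such that $|f'(U)|\le\eps^2$ for $L\le|x|\le\sigma t$. By \eqref{U} and compactness, $Z\ge c_\eps>0$ on $B_{1/\eps}((L+2/\eps)e)$ for large $t$. Let $a(t)$ move with speed $\eps$ from the centre of this ball to $x_0$, arriving at time $t_0$. For a suitable $C=C(N)$, the function $e^{-C\eps^2t}(1-\eps^2|x-a(t)|^2)_+^2$ is a subsolution of \eqref{lin}. Therefore $Z(x_0,t_0)\ge c_\eps e^{-C\eps|x_0|}$.

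\smallskip\noindent\emph{Step 2: $\nabla\log Z\to0$.} Let $l=|x_0|/4$ and $w=\log Z$. On the cylinder $B_l(x_0)\times(t_0-l,t_0]$ we have $m\le2Z$ by \eqref{mono}. Hence, for some $\eps\to0$,
$$-\eps l\le w\le\log\eps,\qquad|f'(U)|\le\eps,\qquad|\nabla f'(U)|\le C_0Z.$$
Put $\Gamma=|\nabla w|^2$ and $\mathcal P=\partial_t-\Delta-2\nabla w\cdot\nabla$. Then
\begin{gather*}
\mathcal Pw=f'(U)-\Gamma,\qquad\mathcal PZ=Z(f'(U)-2\Gamma),\\
\mathcal P\Gamma\le-2|D^2w|^2+2C_0Z\sqrt\Gamma.
\end{gather*}
The last inequality holds almost everywhere, as $\nabla Z\in W^{2,1}_{q,loc}$ for all $q<\infty$. Let $0\le\chi\le1$ vanish near the parabolic boundary, with $\chi(x_0,t_0)=1$ and $|\chi_t|+|\nabla\chi|+|\Delta\chi|\le C/l$. For fixed $\tau\in(0,1)$ consider
$$\Theta=\chi^2\Gamma+\frac{2C_0}\tau Z+\frac{\tau^2}{\eps l}w.$$
For small $\eps$ the second term lies in $[0,\tau^2]$ and the third in $[-\tau^2,0]$. So $\Theta\le\tau^2$ on the parabolic boundary. Where $2\tau^2\le\Theta\le3\tau^2$, we have $\tau^2\le\chi^2\Gamma\le4\tau^2$, and therefore
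$$\mathcal P\Theta\le\Bigl(2C_0Z\sqrt\Gamma+\frac{C\Gamma}l\Bigr)-\frac{2C_0}\tau Z\Gamma-\frac{\tau^2\Gamma}{2\eps l}<0.$$
The maximum principle, applied up to the first time at which $\Theta$ might reach $3\tau^2$, gives $\Theta\le2\tau^2$. Hence $\Gamma(x_0,t_0)\le3\tau^2$.

\smallskip\noindent\emph{Step 3.} Step 2 applies, with the same $Z$, at bounded distance from $(x_0,t_0)$. Since $w_t=\Delta w+\Gamma+f'(U)$, the translates of $Z/Z(x_0,t_0)$ converge to $1$ locally uniformly. The functions $\partial_iU$ and $(x_i\partial_j-x_j\partial_i)U$ solve \eqref{lin}, and are bounded by $CZ$ in view of \eqref{mono}. After translation and division by $Z(x_0,t_0)$, they converge along subsequences in $C^2_{loc}$ to bounded entire solutions of the heat equation, that is, to constants. This proves \eqref{soft}, because $p_i=m^{-2}\sum_j\partial_jU\,(x_i\partial_j-x_j\partial_i)U$.
\end{proof}

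\begin{proof}[Proof of Proposition \ref{decay}]
If $\gamma>0$, the first alternative holds by Lemma \ref{levels}(ii). Let $\gamma=0$. Then $u_t\in L^2(\RR^N\times(1,\infty))$, and so $\|u(t)\|_{L^2}^2\le C(1+t)$. Put
$$\mathcal E(r,t)=\int_{B_r}|\nabla u|^2,\qquad\mathcal M(r,t)=r^{-2}\int_{B_r}u^2,\qquad\mathcal M^*=\sup_{r>0,\ t\le T}\mathcal M<\infty.$$
By \eqref{mono}, $u^2\le C|x|^{2-N}\mathcal M^*$ for $|x|\ge4R$ and $t\le T$. We shall bound $\mathcal M^*$ independently of $T$.

For large $|x|$, the $L^1$--$L^\infty$ estimate for \eqref{lin} and \eqref{mono} give
$$|\nabla u(x,t)|\le C\int_{t-1}^t\bigl[u((|x|-3R)e_1,s)-u((|x|+3R)e_1,s)\bigr]ds.$$
Averaging over $|x|\in[r,2r]$, for $r$ large and $2\le t\le T$, we find $r'\in[r,2r]$ with
\begin{equation}\label{sphere}
r'\partial_r\mathcal E(r',t)\le C\mathcal M^*.
\end{equation}
Fix a large $A$. Let $r$ be large, $l=2A^2r$ and $l^2+2\le t\le T$. There is $t'\in[t-l^2,t]$ with $\|u_t(t')\|_{L^2}\le C/l$. At time $t'$, \eqref{poh} gives $\mathcal E\le C+C\varrho\,\partial_\varrho\mathcal E$ for all radii $\varrho\in[3R,l]$. Integrating this inequality and using \eqref{sphere}, we obtain, for some $\alpha>0$ independent of $A$,
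$$\mathcal E(Ar,t')\le C+A^{-\alpha}\mathcal E(A^2r,t')\le C+CA^{-\alpha}\mathcal M^*.$$
By the Sobolev--Poincar\'e inequality, $\mathcal M(r,t')\le C\mathcal E(Ar,t')+CA^{2-N}\mathcal M^*$. Moreover $\|u(t)-u(t')\|_{L^2}\le Cl$. For large $A$ it follows that
$$\mathcal M(r,t)\le C_A+\tfrac12\mathcal M^*.$$
If $t\le l^2+2$, or if $r$ is bounded, then $\mathcal M(r,t)\le C_A$ directly. Hence $\mathcal M^*\le2C_A$, which is the pointwise bound. Finally, fix $r$ and let $t\to\infty$ in \eqref{poh}, at the radii $r'$ given by \eqref{sphere}. This yields $\int_{B_r}|\nabla\varphi|^2\le C$ for every $\varphi\in\omega(u)$, with $C$ independent of $r$.
\end{proof}

\end{document}
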